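\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Concave Symplectic Divisors via a Logarithmic Primitive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Li and Mak: a symplectic divisor in a
4-manifold becomes concave after a deformation of the symplectic form, provided
that the divisor is not negative definite and the form is exact on its boundary.
One pointwise inequality, for a 1-form with logarithmic poles along the divisor,
produces both the deformation and the Liouville vector field. The deformation is
a straight line. The proof needs no perturbation to orthogonal intersections, no
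symplectic model of a plumbing, no symplectic neighborhood theorem and no earlier
result on inflation.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(W,\omega)$ be a symplectic 4-manifold, oriented by $\omega^2$. It may be
non-compact or have boundary. A {\it symplectic divisor} is a connected union
$D=C_1\cup\dots\cup C_k$ of closed, connected, embedded symplectic surfaces in the
interior of $W$, oriented by $\omega$, whose intersections are positive transversal
double points. We call these points {\it nodes}. We write $Q=(C_j\cdot C_l)$ for the
intersection matrix. The {\it period vector} of a closed 2-form defined near $D$
lists its integrals over the $C_j$, and the period vector $a$ of $\omega$ is the
{\it area vector}. Inequalities between vectors are meant entry by entry.

By a {\it plumbing} we mean a closed regular neighborhood $P$ of $D$, and the
{\it boundary of $D$} is $\partial P$. The plumbing is {\it concave} (resp.\
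{\it convex}) if some Liouville vector field defined near $\partial P$ points
transversally into (resp.\ out of) $P$.

\begin{defn}
The divisor $D$ is {\bf concave} (resp.\ {\bf convex}) if each of its neighborhoods
contains a concave (resp.\ convex) plumbing. It is {\bf embeddable} if a neighborhood
of it embeds symplectically in a closed symplectic 4-manifold. A concave divisor is
{\bf capping} if one of its concave plumbings can be glued to a symplectic manifold
with convex boundary so as to give a closed symplectic manifold.
\end{defn}

\subsection{Motivation}

Gay and Stipsicz \cite{GaSt09} constructed convex plumbings for negative definite
divisors with $\omega$-orthogonal nodes. The main theorem of Li and Mak
\cite[Theorem 1.3]{LiMa19} deals with the divisors that are not negative definite.

\begin{thm}[Li--Mak]\label{main}
Let $D$ be a symplectic divisor in $(W,\omega_0)$. Assume that $Q$ is not negative
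definite and that $\omega_0$ is exact on the boundary of $D$. Then there is a path of
symplectic forms $\omega_t$ on $W$, $0\le t\le 1$, starting at $\omega_0$, such that
$D$ is a symplectic divisor for every $\omega_t$ and is concave for $\omega_1$. If
$(D,\omega_0)$ is embeddable, the path can be chosen so that $(D,\omega_1)$ is capping.
\end{thm}

The proof in \cite{LiMa19} has five steps. The nodes are made orthogonal by Gompf's
perturbation \cite{Go95}. A target area vector is found by induction on $k$. It is
reached by inflating along one component at a time, following a staircase path; this
uses \cite{LaMc96} and, for components of negative square, \cite{LiUs06}. A model
concave plumbing is then glued from toric and product pieces as in \cite{GaSt09}.
Finally, a neighborhood theorem for orthogonal configurations carries the model
into $W$.

There are substitutes for some of these steps. Li and Mak point out that the last two
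can be replaced by a construction of McLean \cite{McL16}, which allows non-orthogonal
nodes and treats them by building closed 1-forms on universal covers of the local
complements of the branches. McDuff and Opshtein \cite[Section 5]{McOp15} give
formulas for inflation along a configuration with orthogonal nodes, based on a
symplectic plumbing model. Later accounts such as \cite{LiMaMi20,LiMi21} use the
Gay--Stipsicz construction. Our aim is to replace all four geometric steps by one
estimate.

\subsection{An Outline}

We obtain Theorem \ref{main} from two propositions. Neither assumes that the nodes
are orthogonal. The hypothesis of the first is what \cite{LiMa19} calls the positive
(resp.\ negative) {\it GS criterion}.

\begin{prop}[cf.\ \cite{GaSt09,McL16,LiMa19}]\label{criterion}
A symplectic divisor whose area vector is $Qz$ for some $z>0$ (resp.\ $z<0$) is
concave (resp.\ convex).
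\end{prop}

\begin{prop}[cf.\ \cite{LiUs06,McOp15}]\label{inflation}
Let $D\subset(W,\omega)$ be a symplectic divisor, let $U$ be a neighborhood of $D$,
and let $v>0$ satisfy $Qv\ge0$. There is a closed 2-form $\eta$, with compact support
in $U$ and period vector $Qv$, such that for all $t\in[0,1]$ the form $\omega+t\eta$
is symplectic and has $D$ as a symplectic divisor.
\end{prop}

Exactness on the boundary gives $a=Qw$ for some $w$. Take for $v$ a large multiple of
the Perron--Frobenius eigenvector of $Q$. Proposition \ref{inflation} changes the area
vector to $Q(w+v)$, where $w+v>0$, and then Proposition \ref{criterion} applies. The
convex half of Proposition \ref{criterion} also lets us recover
\cite[Corollary 1.8]{LiMa19}.

\begin{corr}\label{dichotomy}
Suppose that $\omega$ is exact on the boundary of a symplectic divisor $D$. If $Q$ is
negative definite, then $D$ is convex. Otherwise $D$ is concave after a deformation.
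\end{corr}

Both propositions come from Lemma \ref{key}. Given $z>0$ and {\it any} closed 2-form
$\sigma$ with period vector $Qz$, it provides a primitive $\lambda$ of $\sigma$ off
$D$ such that
\[
df\wedge\lambda\wedge\omega>0\quad\text{near }D,
\]
where $f$ is an explicit function tending to $+\infty$ along $D$. When $\sigma=\omega$,
this says that the Liouville vector field points towards $D$. When $\sigma$ is a bump
of area on each component, it shows that $\eta=d(\chi(f)\lambda)$ is an inflation form
for a monotone cutoff $\chi$. We cut off along the level sets of $f$, and not around
each component separately, so components of negative square need no special treatment.

Several ingredients are borrowed. The idea that the square of a logarithmic pole
dominates bounded errors is used by Seidel \cite[Section 4]{Se08} for holomorphic
divisors and by McLean \cite{McL16} for symplectic ones. The case $\sigma=\pm\omega$ of
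Lemma \ref{key} is a version of McLean's estimate, which is the closest earlier result.
Liouville forms with prescribed residues also appear in work of Opshtein \cite{Op11}.
Inflation by a Thom form is classical \cite{Mc96}, and our formula for $\eta$ imitates
$dd^c$ of a convex function of a plurisubharmonic function. What we add is the
reduction of the estimate at a node to a $2\times2$ Hermitian matrix, and the
observation that the estimate holds for arbitrary $\sigma$ and therefore also performs
the inflation. The obstruction, uniqueness and classification results of
\cite{LiMa19} are separate theorems, which we do not discuss.

Section \ref{boundary} contains the estimate and the proof of Proposition
\ref{criterion}. Proposition \ref{inflation}, Theorem \ref{main} and Corollary
\ref{dichotomy} are proved in Section \ref{deformation}. We take for granted only
smooth tubular neighborhoods, de Rham theory and Lefschetz duality.

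\section{Liouville Vector Fields near the Boundary}\label{boundary}

Fix a symplectic divisor $D\subset(W,\omega)$. A plumbing $P$ deformation retracts onto
$D$, so the classes $[C_j]$ form a basis of $H_2(P;\mathbb R)$. This has two
consequences.
\begin{itemize}
\item[(T1)] A closed 2-form defined near $D$ with zero period vector is exact near $D$.
\item[(T2)] If $\omega$ is exact on $\partial P$, then $a=Qw$ for some
$w\in\mathbb R^k$. Indeed, $[\omega]$ lifts to $H^2(P,\partial P;\mathbb R)$, and the
lift is Lefschetz dual to some class $\sum_j w_j[C_j]$.
\end{itemize}

\subsection{Linear Algebra at a Node}

A real 2-form $\tau$ at a point $p$ defines a Hermitian form $H_\tau$ on the complex
covectors $\xi\in T_p^*W\otimes\mathbb C$ by
\[
H_\tau(\xi)\,\omega^2=\tfrac i2\,\xi\wedge\bar\xi\wedge\tau
=\operatorname{Re}\xi\wedge\operatorname{Im}\xi\wedge\tau .
\]
Let $\nu_j=TW|_{C_j}/TC_j$ be the oriented normal bundle of $C_j$. Evaluating on an
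oriented basis of $T_pW$ that begins with an oriented basis of $T_pC_j$, we see:
\begin{itemize}
\item[$(*)$] Suppose that $\tau$ is positive on $T_pC_j$ and that
$\xi:T_pW\to\mathbb C$ has kernel $T_pC_j$. Then $H_\tau(\xi)>0$ if and only if the
induced map $(\nu_j)_p\to\mathbb C$ preserves orientation.
\end{itemize}

The next lemma takes the place of orthogonality.

\begin{lemma}\label{node}
Let $p$ be a node, say $p\in C_1\cap C_2$. There are complex covectors $\ell_1,\ell_2$
at $p$, with $\ker\ell_j=T_pC_j$, such that $H_\omega$ is positive definite on their
complex span.
\end{lemma}

\begin{proof}
Choose linear coordinates $x_1,y_1,x_2,y_2$ on $T_pW$ such that
$T_pC_j=\{x_j=y_j=0\}$ and $\omega$ restricts to $dx_2\wedge dy_2$ on $T_pC_1$ and to
$dx_1\wedge dy_1$ on $T_pC_2$. The mixed terms of $\omega$ form a real $2\times2$
matrix. By the singular value decomposition (with signs allowed), rotations of the two
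coordinate pairs make it antidiagonal:
\[
\omega=dx_1\wedge dy_1+dx_2\wedge dy_2+b\,dx_1\wedge dy_2+b'\,dx_2\wedge dy_1 .
\]
Then $\omega^2=2(1-bb')\Omega$, where $\Omega=dx_1\wedge dy_1\wedge dx_2\wedge dy_2$.
The node is positive, so $\Omega>0$ and $bb'<1$. Substituting $(sx_1,y_1/s)$ for
$(x_1,y_1)$ replaces $(b,b')$ by $(sb,b'/s)$, and
\[
\inf_{s>0}|sb+b'/s|=2\sqrt{\max(bb',0)}<2 .
\]
So we may assume that $|b+b'|<2$. Put $\ell_j=dx_j+i\,dy_j$. For
$\xi=A\ell_1+B\ell_2$ we have
\[
\tfrac i2\,\xi\wedge\bar\xi\wedge\omega
=\bigl(|A|^2+|B|^2-(b+b')\operatorname{Re}(A\bar B)\bigr)\,\Omega ,
\]
which is positive unless $A=B=0$.
\end{proof}

\subsection{A Key Lemma}\label{setup}

Fix covectors as in Lemma \ref{node} at every node. Give $\nu_j$ a fiber metric for
which $\ell_j:(\nu_j)_p\to\mathbb C$ is an isometry at each node $p\in C_j$. With its
orientation, $\nu_j$ is now a Hermitian line bundle, and by $(*)$ each $\ell_j$ is
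complex linear. Identify $\nu_j$ with a smooth tubular neighborhood of $C_j$, by an
embedding that induces the identity on the normal bundle. These embeddings need not be
compatible with $\omega$ or with one another.

Let $r_j$ be the fiber norm, and let $\theta_j$ be the angular 1-form of a unitary
connection. If $u_j$ is the fiber coordinate in a local unitary trivialization, then
$r_j=|u_j|$ and $\theta_j-d\arg u_j$ is pulled back from the base. Hence
\begin{equation}\label{pole}
d\log r_j+i\theta_j=\frac{du_j}{u_j}+(\text{a 1-form smooth across }C_j).
\end{equation}
Let $\rho:[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$ and to $0$ on
$[1,\infty)$. The form $-\frac1{2\pi}d(\rho(r_j)\theta_j)$ extends smoothly over $C_j$,
is closed, and has integral $1$ on each fiber. So it is a Thom form for $C_j$, and its
integral over $C_l$ is $C_j\cdot C_l$ (see \cite[\S6]{BoTu82}).

Given $z>0$, define on $W-D$
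\[
f=-\frac1{2\pi}\sum_j z_j\,\rho(r_j)\log r_j,\qquad
\theta=-\frac1{2\pi}\sum_j z_j\,\rho(r_j)\,\theta_j .
\]
Then $d\theta$ extends to a smooth closed form on $W$ with period vector $Qz$. The
function $f$ vanishes outside a compact subset of the interior of $W$ and tends to
$+\infty$ along $D$. Therefore the sets
\[
P_c=D\cup\{f\ge c\},\qquad c>0,
\]
form a basis of compact neighborhoods of $D$.

\begin{lemma}\label{key}
Let $z>0$, and let $\sigma$ be a closed 2-form defined near $D$ with period vector
$Qz$. Then there are a neighborhood $N$ of $D$ and a 1-form $\lambda$ on $N-D$, with
$d\lambda=\sigma$, having the following property. If $\tau$ is a 2-form defined near
$D$ which is positive on every $C_j$ and equals $\omega$ at the nodes, then for all
large $c$
\[
df\wedge\lambda\wedge\tau>0\quad\text{on }P_c-D .
\]
\end{lemma}

\begin{proof}
By (T1), $\sigma-d\theta=d\beta$ for a smooth 1-form $\beta$ on a neighborhood $N$ of
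$D$. Put $\lambda=\theta+\beta$. It suffices to show that each $p\in D$ has a
neighborhood in which $H_\tau(df+i\lambda)>0$ off $D$.

Let $I=\{j:p\in C_j\}$. By \eqref{pole}, near $p$ we have
\[
df+i\lambda=\xi+(\text{a smooth 1-form}),\qquad
\xi=-\frac1{2\pi}\sum_{j\in I}\frac{z_j}{u_j}\,du_j .
\]
At $p$ the covectors $du_j$, $j\in I$, are linearly independent, and $H_\tau$ is
positive definite on their complex span. If $p$ is not a node, this is $(*)$. If $p$ is
a node, it is Lemma \ref{node}, because $du_j$ is then a nonzero complex multiple of
$\ell_j$. Fix a Riemannian metric. By continuity there are constants $\epsilon,K>0$
such that, near $p$, we have $H_\tau(\xi)\ge\epsilon|\xi|^2$ and hence
\[
H_\tau(df+i\lambda)\ge\epsilon|\xi|^2-K(|\xi|+1).
\]
Since the $du_j$ are independent and $u_j(p)=0$, the norm $|\xi|$ tends to infinity as
we approach $p$. So the right side is positive near $p$.
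\end{proof}

\subsection{Existence of Concave and Convex Plumbings}

We first check the routine fact that the sets $P_c$ have the expected topology.

\begin{lemma}\label{plumbing}
For large $c$, the set $P_c$ is a plumbing with smooth boundary $\{f=c\}$.
\end{lemma}

\begin{proof}
For $p\in D$ and $I$ as above, complete the $u_j$, $j\in I$, to coordinates centered at
$p$. Let $R_p$ be the vector field that dilates these $u_j$ and fixes any other
coordinates. Then $dr_j(R_p)=r_j$ for $j\in I$, and $R_p$ vanishes at $p$. So $df(R_p)$
tends to $-\frac1{2\pi}\sum_{j\in I}z_j$ at $p$. Shrink the chart until $df(R_p)<0$ off
$D$ and its closure misses the $C_l$ with $l\notin I$. Patching finitely many $R_p$ by
a partition of unity gives a vector field $R$ near $D$ such that, for small $\delta$,
\[
dr_j(R)=r_j\ \text{ on }\{0<r_j\le\delta\},\qquad
df(R)<0\ \text{ on }T-D,\quad\text{where }T=\bigcup_j\{r_j\le\delta\}.
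\]
The union of disc bundles $T$ is the standard regular neighborhood of $D$, with
corners. By the first relation, $T-D$ is swept out by the trajectories of $-R$ that
start on $\partial T$, and these tend to $D$. By the second, $f$ increases strictly to
$+\infty$ along them. Once $P_c\subset\operatorname{Int}T$, each of them crosses
$\{f=c\}$ exactly once, transversally. Thus $P_c$ is obtained from $T$ by pushing the
boundary inwards along a collar, which rounds the corners.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Write $a=\pm Qz$ with $z>0$. Apply Lemma \ref{key} to $\sigma=\pm\omega$ and
$\tau=\omega$. The vector field $X$ defined by $\iota_X\omega=\pm\lambda$ is Liouville.
Contracting $df\wedge\omega^2=0$ with $X$ gives
\[
df(X)\,\omega^2=\pm2\,df\wedge\lambda\wedge\omega .
\]
So for all large $c$, the field $X$ points into the plumbing $P_c$ along its boundary
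if the sign is $+$, and out of it if the sign is $-$.
\end{proof}

\section{Deformation of the Symplectic Form}\label{deformation}

\subsection{The Intersection Matrix}

Part (i) below is \cite[Lemma 3.1]{LiMa19} for connected divisors, proved here by the
usual Perron--Frobenius argument. Part (ii) is standard
(cf.\ \cite[Lemma 3.3]{GaSt09}) and is needed only for Corollary \ref{dichotomy}.

\begin{lemma}\label{matrix}
Suppose that the area vector is $a=Qw$.

{\rm(i)} If $Q$ is not negative definite, there is $v>0$ with $Qv>0$.

{\rm(ii)} If $Q$ is negative definite, then $w<0$.
\end{lemma}

\begin{proof}
(i) Let $v$ maximize $v\cdot Qv$ on the unit sphere, and let $\mu\ge0$ be the maximum.
The off-diagonal entries of $Q$ are non-negative, so replacing the entries of $v$ by
their absolute values gives another maximizer. Thus we may assume $v\ge0$, and
$Qv=\mu v$. If $v_j=0$, then $\sum_{l\ne j}Q_{jl}v_l=0$, so $v_l=0$ whenever $C_l$
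meets $C_j$. As $D$ is connected and $v\ne0$, we conclude that $v>0$. Finally,
$\mu\,v\cdot w=v\cdot Qw=v\cdot a>0$, so $\mu\neq0$ and $Qv=\mu v>0$.

(ii) Write $w=w^+-w^-$, where $w^\pm\ge0$ have disjoint supports. Then
$0\le w^+\cdot a=w^+\cdot Qw^+-w^+\cdot Qw^-\le w^+\cdot Qw^+$, so $w^+=0$. If some
$w_j$ were zero, we would get $a_j=\sum_{l\ne j}Q_{jl}w_l\le0$, which is false.
\end{proof}

\subsection{Inflation}

\begin{proof}[Proof of Proposition \ref{inflation}]
We first add area near $D$. Around a point of each $C_j$ that is not a node, choose a
smooth coordinate box $B\times B$, where $B$ is a closed disc, which meets $D$ exactly
in $B\times\{0\}\subset C_j$. Let $x,y$ be positively oriented coordinates on the first
factor, and take the second factor $\omega$-orthogonal to $C_j$ at the center. Then
$dx\wedge dy\wedge\omega>0$ at the center. Shrink the boxes so that this holds
throughout and they are disjoint. Choose smooth functions $h_j\ge0$, supported in the
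interior of $B$, with $\int_Bh_j\,dx\,dy=(Qv)_j$. Let $\sigma=h_j(x,y)\,dx\wedge dy$ in
the $j$th box and $\sigma=0$ outside the boxes. This form is smooth and closed away
from the faces $B\times\partial B$, hence near $D$. It has period vector $Qv$, vanishes
near the nodes, and satisfies
\begin{equation}\label{bump}
\sigma|_{C_j}\ge0,\qquad \sigma\wedge\omega\ge0,\qquad\sigma^2=0 .
\end{equation}

Now we cut $\sigma$ off. Take $f$, $P_c$ and $\lambda$ from Section \ref{setup}, for
$z=v$ and this $\sigma$. Apply Lemma \ref{key} with $\tau=\omega$ and with
$\tau=\omega+\sigma$, and take convex combinations. We obtain $c$ such that
$P_c\subset U\cap N$ and
\begin{equation}\label{positive}
df\wedge\lambda\wedge(\omega+s\sigma)>0\quad\text{on }P_c-D,
\quad\text{for all }s\in[0,1].
\end{equation}
Let $\chi:\mathbb R\to[0,1]$ be smooth and non-decreasing, equal to $0$ on
$(-\infty,c+1]$ and to $1$ on $[c+2,\infty)$. Define
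\[
\eta=d\bigl(\chi(f)\lambda\bigr)=\chi(f)\,\sigma+\chi'(f)\,df\wedge\lambda .
\]
This form equals $\sigma$ near $D$ and vanishes outside $P_{c+1}$. So it extends to a
smooth closed form on $W$, with compact support in $U$ and period vector $Qv$.

Let $t\in[0,1]$. At a point of $P_c-D$, put $s=t\chi(f)\in[0,1]$. By \eqref{bump} and
\eqref{positive},
\[
(\omega+t\eta)^2=\omega^2+2s\,\sigma\wedge\omega
+2t\chi'(f)\,df\wedge\lambda\wedge(\omega+s\sigma)\ \ge\ \omega^2 .
\]
The inequality $(\omega+t\eta)^2\ge\omega^2$ is trivial outside $P_c$ and holds on $D$
by continuity. Hence $\omega+t\eta$ is symplectic and orients $W$ as $\omega$ does.
Near $D$ it equals $\omega+t\sigma$, which is positive on each $C_j$. No orientation
has changed, so the nodes remain positive and $D$ remains a symplectic divisor.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
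By (T2), the area vector of $\omega_0$ is $Qw$ for some $w$. Lemma \ref{matrix}(i)
gives $v>0$ with $Qv>0$, and after scaling $v$ we have $w+v>0$. Let $U$ be any
neighborhood of $D$, take $\eta$ from Proposition \ref{inflation}, and put
$\omega_t=\omega_0+t\eta$. Each $\omega_t$ is symplectic and has $D$ as a symplectic
divisor. The area vector of $\omega_1$ is $Q(w+v)$, so $(D,\omega_1)$ is concave by
Proposition \ref{criterion}.

If $D$ is embeddable, choose $U$ so that $(U,\omega_0)$ is also an open subset of a
closed symplectic manifold $(M,\omega_M)$. Then $\omega_M+\eta$ is a symplectic form on
$M$ that equals $\omega_1$ on $U$. Let $P\subset U$ be a concave plumbing for
$\omega_1$. Its Liouville vector field points out of $Y=M-\operatorname{Int}P$. So $Y$
has convex boundary, and gluing $P$ to $Y$ gives back $(M,\omega_M+\eta)$. Thus
$(D,\omega_1)$ is capping.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dichotomy}]
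If $Q$ is negative definite, combine (T2), Lemma \ref{matrix}(ii) and Proposition
\ref{criterion}. Otherwise apply Theorem \ref{main}.
\end{proof}

\end{document}
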